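\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\PB}{\textsf{PB}}
\DeclareMathOperator{\artanh}{artanh}

\title{Online Matching with Stochastic Rewards:\\ Above $0.614$ and Strictly Below $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bipartite matching in which every attempted match succeeds with an edge-dependent probability. For arbitrary probabilities, Udwani recently obtained competitive ratios of $0.591$ without weights and $0.531$ with vertex weights against the adaptive offline benchmark, and asked whether $1-1/e$ can be reached. We give a polynomial-time algorithm that is $0.614$-competitive for arbitrary probabilities and arbitrary vertex weights. This also exceeds the known guarantees for heterogeneous vanishing probabilities. We then answer the question in the negative: there is an absolute constant $\varepsilon_0>0$ such that no online algorithm is $(1-1/e-\varepsilon_0)$-competitive, even without weights. Stochastic rewards are therefore strictly harder than deterministic ones.
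\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{sec:intro}

In online bipartite matching (OBM), arrivals appear one by one and each may be matched, immediately and permanently, to a free neighbor in a known set of resources. The optimal competitive ratio is $1-1/e$, without weights \cite{KVV90} and with weights on the resources \cite{AGKM11}. Mehta and Panigrahi \cite{MP12} proposed a variant, online matching with stochastic rewards (OMSR), that models advertisers who pay only for clicks. Here arrival $t$ announces a probability $p_{it}$ for each resource $i$, and the algorithm may \emph{probe} one available resource. With probability $p_{it}$ the probe succeeds, earns the weight $r_i$, and consumes $i$. Otherwise $i$ stays available and $t$ leaves unmatched.

The arrival sequence is chosen by an oblivious adversary. We compare with the \emph{adaptive offline benchmark}: the best policy that knows all the probabilities, may visit the arrivals in any order, and learns the outcome of an edge only by probing it. An algorithm is \emph{$\Gamma$-competitive} if on every instance it earns, in expectation, at least a $\Gamma$ fraction of what this policy earns.

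When the probabilities factor as $p_{it}=p_ip_t$, the optimal ratio is again $1-1/e$ \cite{GU23}. For arbitrary probabilities the first improvement over the ratio $1/2$ of Greedy is due to Udwani \cite{Udw26}. He showed that Perturbed Greedy, which multiplies the weight of each resource by a random factor drawn at the start, is $0.591$-competitive without weights and $0.531$-competitive with weights. He also showed that this particular algorithm falls short of $1-1/e$ with weights. Whether any algorithm attains $1-1/e$ was left open in both settings.

\paragraph{The Main Obstacles.} A failed probe of $i$ spares a competitor that would otherwise have been consumed. This can happen only while $i$ is available, so failed probes create \emph{positive} correlation between the availabilities of different resources. In Perturbed Greedy the effect appears as the chains of ``releases'' studied in \cite{Udw26}, which account for the weaker bound with weights. It also obstructs online rounding, whose analyses usually rest on negative correlation, and \cite{Udw26} points out that existing rounding schemes do not apply directly.

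An impossibility result faces a different difficulty. The benchmark suffers from failed probes too. On natural instances the randomness costs it at least as much as it costs the algorithm, which pushes the ratio back up to $1-1/e$.

\subsection{Our Results}

We improve both guarantees of \cite{Udw26} with a single algorithm, which we call Proportional Balance, and we rule out $1-1/e$.

\begin{informal}[Informal]\leavevmode
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item Proportional Balance is $0.614$-competitive for OMSR with arbitrary probabilities and arbitrary vertex weights.
\item For some absolute constant $\varepsilon_0>0$, no online algorithm is $(1-1/e-\varepsilon_0)$-competitive for OMSR, even when all weights are $1$.
\end{enumerate}
\end{informal}

\begin{table}[htbp]
\centering\small
\begin{tabular}{llcc}
\toprule
probabilities & weights & previous guarantee & this paper\\
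\midrule
arbitrary & arbitrary & $0.531$ \cite{Udw26} & $0.614$\\
arbitrary & unit & $0.591$ \cite{Udw26} & $0.614$\\
vanishing & arbitrary & $0.596$ \cite{GU23} & $0.614$\\
vanishing & unit & $0.611$ \cite{HJS23} & $0.614$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for heterogeneous probabilities. The bound $0.611$ is against the weaker benchmark that must follow the arrival order.}
\end{table}

Part (B) holds against that weaker benchmark as well. We do not determine the optimal ratio. Our results place it in $[0.614,\,1-1/e)$, and the constant $\varepsilon_0$ produced by our proof is extremely small.

\subsection{Technical Overview}

\paragraph{Scores.} After each probe, the algorithm draws fictitious outcomes for the edges that it did not probe. Each resource carries a \emph{score} $w_i$, which starts at $1$ and drops to $0$ when $i$ is matched. At an arrival we pick a vector $q$ of \emph{shares} and probe $i$ with probability $h_i$ proportional to $q_iw_i$. If the edge of $i$ was successful but $i$ was not probed, its score is divided by $1-h_i$. The scores satisfy $\E[w_i]=1$ and $\E[w_iw_j]\le1$ for every pattern of outcomes, even though the availabilities may be positively correlated.

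\begin{example}
Suppose $j$ is surely available with score $1$, and $i$ is available with probability $1/2$, with score $2$ when available. Both get share $1/2$, the edge of $i$ fails, and the edge of $j$ succeeds. Then $j$ survives only if $i$ is available and is probed, which has probability $1/3$. The availabilities are now positively correlated. But the new score of $j$ is $3/2$, so $\E[w_iw_j]=\frac13\cdot2\cdot\frac32=1$.
\end{example}

\paragraph{Prices.} The pair inequality says that, as seen by $i$, the competing demand is on average no larger than its nominal value. This does not give a strong bound on the probability that $i$ is still available at any one time, because the competition may concentrate on the executions in which $i$ lags behind. However, the competition cannot be at its worst at all times simultaneously. We therefore bound a weighted sum of these probabilities over time, using a potential function. The result is a \emph{price} $d_i$ for each resource, which starts above $0.614$ and never increases. The shares are chosen to equalize the resulting reduced rewards, as in water-filling, and a standard dual argument completes the proof.

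\paragraph{The Upper Bound.} We interrupt the triangular instance of \cite{KVV90} and attach to each surviving resource, called a \emph{hub}, a small triangular instance on a group of \emph{satellites}. The arrivals of this gadget also have edges of small probability to the hub, priced so that the hub is better than a satellite by a margin $\Delta$. An online algorithm gains only $O(\Delta^2)$ from this option, since sparing satellites makes them more expensive to spare. Moreover, it gains only in those executions in which the hub is still available. The benchmark always has the hub and knows when it will disappear. It collects a gain of order $\Delta^2$ at each of about $\ln(1/\Delta)$ scales as the satellites run out. If hubs are rarely available to the algorithm, the benchmark comes out ahead.

\subsection{Related Work}

\paragraph{Stochastic Rewards.} Early work compared with an LP relaxation and treated vanishing probabilities \cite{MP12,MWZ15,HZ20}. Against that LP, $1-1/e$ is already ruled out by \cite{MP12}. Goyal and Udwani \cite{GU23} showed that this is due to the looseness of the LP, by attaining $1-1/e$ against the adaptive offline benchmark for decomposable probabilities. For vanishing probabilities, Huang et al.\ \cite{HJS23} proved ratios of $0.611$ in general and $0.613$ for identical probabilities, without weights and against the in-order benchmark. Albers and Schubert \cite{AS25} showed that $1-1/e$ cannot be exceeded even for identical vanishing probabilities. Our dual certificate is the LP-free one of \cite{GIU}, used as in \cite{GU23,Udw26}.

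\paragraph{Online Rounding.} Online correlated selection was introduced by Fahrbach et al.\ \cite{FHTZ22} and extended to many candidates in \cite{GHH21,BC21}; see \cite{FH26,HPYZ26} for recent developments with deterministic rewards. Gao et al.\ \cite{GHH21} select in proportion to the fractional mass times a deterministic weight, and our rule has the same proportional form. Our weights instead depend on the execution. We take that idea from Blikstad, Svensson, Vintan and Wajc \cite{BSVW24}, who rescale by execution-dependent survival probabilities to obtain martingales for online edge coloring. Pairwise negative correlation was used for rounding by Cohen and Wajc \cite{CW18}.

\paragraph{Upper Bounds Below $1-1/e$.} For Perturbed Greedy such bounds appear in \cite{LTX23,Udw24,Udw26}. The instances in \cite{Udw24} use a valuable resource with edges of small probability, and our hubs play a related role. Panigrahi and Zhang \cite{PZ26} recently showed that no algorithm attains $1-1/e$ for Adwords with general bids. Their instance, like ours, places gadgets between two triangular phases. Their gadget exploits partly spent budgets, which have no counterpart here.

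\paragraph{Outline.} Section~\ref{sec:model} defines the model and the algorithm. Section~\ref{sec:results} states the results and reduces the guarantee to one inequality about the selection rule, which Section~\ref{sec:selection} proves. Section~\ref{sec:upper} proves the upper bound. The appendices contain the properties of the potential function and the polynomial-time implementation.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Setting.} There is a set $U$ of $n$ resources with weights $r_i>0$, and there are arrivals $t=1,\dots,T$ with probabilities $p_{it}\in[0,1]$. A missing edge has probability $0$. The \emph{outcomes} $s_{it}\in\{0,1\}$ are independent with $\Pr[s_{it}=1]=p_{it}$. We write $s_t=(s_{it})_{i\in U}$, and $s_{<t}$ for the outcomes of the arrivals before $t$. A probe of $(i,t)$ succeeds when $s_{it}=1$.

We take the benchmark $\opt$ to be deterministic, and let $O_i$ be the set of arrivals at which it probes $i$. It sees no outcome of $t$ before probing $t$, so the event $t\in O_i$ is determined by the outcomes of the other arrivals. The name of a policy also denotes its reward.

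\paragraph{Completed Outcomes.} After its decision at $t$, an online algorithm can draw the outcomes of the unprobed edges of $t$ by itself. The completed vector has the law of $s_t$ and is independent of the past and of the decision. We may therefore assume that the algorithm is shown all of $s_t$ once it has acted on $t$.

\paragraph{Proportional Selection.} Let $\eta=10^{-4}$ and $Q=\{q\in\mathbb R_{\ge0}^U:\sum_iq_i\le1-\eta\}$. For $q\in Q$, the \emph{idle share} is $q_0=1-\sum_iq_i\ge\eta$. All scores start at $w_i=1$. Given shares $q\in Q$, the rule probes $i$ with probability
\[
h_i(q,w)=\frac{q_iw_i}{q_0+\sum_{j\in U}q_jw_j}<1,
\]
and probes nothing with the remaining probability. Then, for every $i$ with $s_{it}=1$, it sets
\[
w_i\leftarrow\begin{cases}0&\text{if $i$ was probed},\\ w_i/(1-h_i(q,w))&\text{otherwise.}\end{cases}
\]
The other scores do not change. Thus $w_i>0$ exactly when $i$ is available.

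\paragraph{The Constant $\alpha$.} Let $A(v)=v+(1-v^2)\artanh v$, and let $v_*\in(0.724,0.725)$ solve $(1+v)A(v)=2$ (Appendix~\ref{app:f}). Put
\begin{equation}\label{eq:alpha}
c=\frac{1+v_*}{2}\in(0.862,\,0.8625),\qquad \alpha=c-\frac{c^2}{3}>0.6143 .
\end{equation}

\paragraph{Proportional Balance (\PB).} The algorithm keeps a price $d_i$ for each resource, initially $\alpha$. Prices and shares depend on past outcomes but not on the coins of the selection rule. Hence, given $s_{<t}$, the score vector $w$ has a known distribution over those coins. At arrival $t$, define for $q\in Q$
\[
y_i(q)=\E[h_i(q,w)\mid s_{<t}],\qquad \bar d_i(q)=\frac{(d_i-y_i(q))^+}{1-q_i}.
\]
The algorithm then takes three steps.
\begin{enumerate}[leftmargin=*]
\item Choose $q_t\in Q$, by a fixed deterministic rule, such that
\begin{equation}\label{eq:equil}
q_t\in\arg\max_{q\in Q}\ \sum_{i}q_i\,r_ip_{it}\,\bar d_i(q_t).
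\end{equation}
\item Apply proportional selection with shares $q_t$.
\item For every $i$ with $s_{it}=1$, set $d_i\leftarrow\bar d_i(q_t)$.
\end{enumerate}
Step 1 is always possible. The map $F(q)=(r_ip_{it}\bar d_i(q))_{i\in U}$ is continuous on $Q$, so by Brouwer's theorem some $q_t$ equals the Euclidean projection of $q_t+F(q_t)$ onto $Q$. For this point $\langle q-q_t,F(q_t)\rangle\le0$ for all $q\in Q$, which is \eqref{eq:equil}.

\section{Statements of Main Results and the Dual Certificate}\label{sec:results}

\begin{theorem}\label{thm:alg}
On every instance of vertex-weighted OMSR,
\[
\E[\PB]\ \ge\ (1-\eta)\,\alpha\,\E[\opt]\ \ge\ 0.6142\,\E[\opt].
\]
A sampled version of \PB\ is $0.614$-competitive and uses $\mathrm{poly}(n,t)$ arithmetic operations at arrival $t$.
\end{theorem}

\begin{theorem}\label{thm:upper}
There is a constant $\varepsilon_0>0$ such that no randomized online algorithm is $(1-1/e-\varepsilon_0)$-competitive for unweighted OMSR. This remains true if the benchmark must probe the arrivals in their order of arrival.
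\end{theorem}

Theorem~\ref{thm:alg} rests on the following property of the selection rule, which involves neither weights nor edge probabilities.

\begin{proposition}[Selection Guarantee]\label{prop:select}
Run proportional selection on any fixed sequence of shares $q_t\in Q$ and outcomes $s_t\in\{0,1\}^U$. Let $y_{it}$ be the probability that $i$ is probed at $t$. Suppose that $d_{i,0}=\alpha$, that $d_{it}=d_{i,t-1}$ when $s_{it}=0$, and that
\[
0\ \le\ d_{it}\ \le\ \frac{(d_{i,t-1}-y_{it})^+}{1-q_{it}}\qquad\text{when }s_{it}=1.
\]
Then $y_{it}\ge q_{it}\,d_{i,t-1}$ for all $i$ and $t$. In particular, $d_{it}$ is nonincreasing in $t$.
\end{proposition}

\subsection{Dual Certificate and Reduction to the Selection Guarantee}\label{sec:dual}

Let $d_{it}$ be the price of $i$ in \PB\ after arrival $t$. Write $y_{it}$ and $\bar d_{it}$ for the values of $y_i(q_t)$ and $\bar d_i(q_t)$ at arrival $t$; both are functions of $s_{<t}$. Conditioning on all outcomes fixes the shares, so Proposition~\ref{prop:select} shows that prices never increase. Define the nonnegative duals
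\[
\lambda_t=\sum_iq_{it}\,r_ip_{it}\,\bar d_{it},\qquad \theta_i=r_i(\alpha-d_{iT}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:alg}, given Proposition~\ref{prop:select}]
We first check that \PB\ pays for the duals. The definition of $\bar d_{it}$ gives
\begin{equation}\label{eq:split}
y_{it}\ \ge\ q_{it}\bar d_{it}+(d_{i,t-1}-\bar d_{it}).
\end{equation}
Also $d_{i,t-1}-d_{it}=s_{it}(d_{i,t-1}-\bar d_{it})$, and $s_{it}$ is independent of $s_{<t}$. Multiplying \eqref{eq:split} by $r_ip_{it}$ and summing,
\begin{equation}\label{eq:pay}
\E[\PB]=\E\Big[\sum_{i,t}r_ip_{it}y_{it}\Big]\ \ge\ \E\Big[\sum_t\lambda_t+\sum_i\theta_i\Big].
\end{equation}

Now fix $i$. By \eqref{eq:equil}, $\lambda_t\ge(1-\eta)r_ip_{it}\bar d_{it}$. The outcome $s_{it}$ is independent of the pair $(\one\{t\in O_i\},\bar d_{it})$, so
\[
\E\Big[\sum_{t\in O_i}\lambda_t\Big]\ \ge\ (1-\eta)\,r_i\,\E\Big[\sum_{t\in O_i}s_{it}\bar d_{it}\Big].
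\]
At most one $t\in O_i$ has $s_{it}=1$, and for such a $t$ we have $d_{iT}\le d_{it}=\bar d_{it}$. Hence, on every sample path,
\[
\theta_i\ \ge\ r_i\sum_{t\in O_i}s_{it}(\alpha-\bar d_{it})\ \ge\ 0.
\]
Adding the last two bounds gives
\[
\E\Big[\sum_{t\in O_i}\lambda_t+\theta_i\Big]\ \ge\ (1-\eta)\,\alpha\,r_i\Pr[\opt\text{ matches }i].
\]
The sets $O_i$ are disjoint. Summing over $i$ and using \eqref{eq:pay} proves the first claim. The sampled version is analyzed in Appendix~\ref{app:poly}.
\end{proof}

\section{The Selection Guarantee}\label{sec:selection}

In this section the shares and outcomes are fixed, and all expectations are over the coins of the selection rule.

\subsection{What We Need from the Other Resources}

\begin{lemma}\label{lem:pairs}
At all times, $\E[w_i]=1$ for every $i$, and $\E[w_iw_j]\le1$ for all $i\ne j$.
\end{lemma}
\begin{proof}
Condition on the scores before an arrival. If its edge succeeds, $w_i$ is multiplied by $\one\{i\text{ not probed}\}/(1-h_i)$, which has mean $1$. Otherwise $w_i$ is unchanged. This proves the first claim, and it shows that $w_iw_j$ keeps its mean unless both edges succeed. If both succeed, the product is multiplied by a factor with mean
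\[
\frac{1-h_i-h_j}{(1-h_i)(1-h_j)}\ \le\ 1.\qedhere
\]
\end{proof}

Fix a resource $i$ and an arrival. Write $w$, $q$ and $h$ for the score of $i$ before the arrival, its share, and its probing probability. The \emph{competition} faced by $i$ is
\[
Z=\frac{q_0+\sum_{j\ne i}q_jw_j}{1-q}>0.
\]
The definition of $h$ and Lemma~\ref{lem:pairs} give
\begin{equation}\label{eq:Z}
h=\frac{qw}{qw+(1-q)Z},\qquad \E[wZ]\le1 .
\end{equation}
We will use nothing else about the other resources.

\subsection{A Pathwise Inequality}

For $\rho\in[0,1]$ let $v(\rho)\in[0,v_*]$ be the solution of $cA(v)=\rho$, and for $\rho>1$ let $v(\rho)=1$. Define
\[
f(\rho)=\int_0^\rho v(x)^2\,dx,\qquad \Lambda(a,\tau)=\tau^2f(a/\tau)\quad(a,\tau>0).
\]
The next lemma is proved in Appendix~\ref{app:f}.

\begin{lemma}\label{lem:f}
The function $v(\rho)$ is well defined and is continuous except at $\rho=1$. With $v=v(\rho)$:
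\begin{enumerate}[label=\textup{(\Alph*)}]
\item $2f(\rho)=\rho(1+v^2)-2cv$ for all $\rho\ge0$, and $f(\rho)=\rho-c$ for $\rho\ge1$;
\item $(\rho-c)^+\le f(\rho)\le\rho$ for all $\rho\ge0$;
\item $\rho(2+v^2)\ge4cv$ for $\rho\le1$.
\end{enumerate}
\end{lemma}

By (A), at every point with $a\ne\tau$,
\begin{equation}\label{eq:partials}
\partial_a\Lambda=\tau v^2,\qquad \partial_\tau\Lambda=a-2c\tau v,\qquad\text{where }v=v(a/\tau).
\end{equation}
We will apply $\Lambda$ with $a=1/w$ and with $\tau$ equal to the product of the factors $1-q$ over the successful edges of $i$. The equations \eqref{eq:partials} come from the limit of infinitesimal shares, in which an adversary controls $Z$ and is charged $c^2\tau^2Z$ per unit decrease of $\tau$. The next lemma shows that the same function works for shares of any size.

\begin{lemma}\label{lem:step}
Let $a,\tau,Z>0$ and $q\in[0,1)$. Put $\tau'=(1-q)\tau$ and $a'=(1-h)a$, where $h=q/(q+(1-q)aZ)$. Then
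\[
(\tau-\tau')\,a'+\Lambda(a',\tau')\ \le\ \Lambda(a,\tau)+\frac{c^2}{3}(\tau^3-\tau'^3)\,Z .
\]
\end{lemma}
\begin{proof}
We hold $a'$, $\tau'$ and $Z$ fixed and move the starting point. For $u\in[\tau',\tau]$, let $a(u)\ge a'$ be the solution of
\begin{equation}\label{eq:curve}
\frac{a(u)\,(a(u)-a')}{a'}=\frac{u-\tau'}{\tau'Z}.
\end{equation}
Then $a(\tau')=a'$. Also $a(\tau)=a$, because $ah/(1-h)=q/((1-q)Z)$. Define
\[
\Sigma(u)=\Lambda(a(u),u)-\Lambda(a',\tau')-(u-\tau')a'+\frac{c^2}{3}(u^3-\tau'^3)Z .
\]
This function is continuous with $\Sigma(\tau')=0$, and we must prove $\Sigma(\tau)\ge0$. The equation $a(u)=u$ is quadratic in $u$, so it has at most two solutions. We show that at every other $u$, either $\Sigma(u)\ge0$ or $\Sigma'(u)\ge0$. This suffices, since $\Sigma$ is then nondecreasing on every interval on which it is negative.

For the rest of the proof write $a=a(u)$, $h=1-a'/a$, $\rho=a/u$ and $v=v(\rho)$. Equation \eqref{eq:curve} gives
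\[
\frac{da}{du}=\frac{1-h}{(1+h)\tau'Z},\qquad \frac{u\,(1-h)}{\tau'Z}=\frac{1-h}{Z}+ah .
\]
By \eqref{eq:partials} and the AM--GM inequality,
\begin{align*}
\Sigma'(u)&=ah-2cuv+\frac{v^2}{1+h}\Big(\frac{1-h}{Z}+ah\Big)+c^2u^2Z\\
&\ge ah\Big(1+\frac{v^2}{1+h}\Big)-2cuv\Big(1-\sqrt{\tfrac{1-h}{1+h}}\Big)\ =\ \frac{uh}{1+h}\,B,
\end{align*}
where, by Lemma~\ref{lem:f}(A),
\[
B=2f(\rho)+h\Big(\rho-\frac{2cv}{1+\sqrt{1-h^2}}\Big).
\]
There are three cases.

\emph{(a) $\rho<1$.} Here $B\ge2f(\rho)+h(\rho-2cv)$, and the right side is affine in $h\in[0,1]$. At $h=0$ it is nonnegative. At $h=1$ it equals $\rho(2+v^2)-4cv$, which is nonnegative by Lemma~\ref{lem:f}(C). So $\Sigma'(u)\ge0$.

\emph{(b) $\rho>1$ and $h\le c$.} Since $3/4<c<\sqrt3/2$, we have $\sqrt{1-h^2}\ge1/2$ and
\[
B\ \ge\ 2(1-c)+h\big(1-\tfrac43c\big)\ \ge\ 3-\tfrac{10}{3}c\ >\ 0.
\]
Again $\Sigma'(u)\ge0$.

\emph{(c) $\rho>1$ and $h>c$.} Now $\Lambda(a,u)=u(a-cu)$, and $\Lambda(a',\tau')\le\tau'a'$ by Lemma~\ref{lem:f}(B). Therefore
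\[
\Sigma(u)\ \ge\ u(a-cu)-ua'\ =\ u(ah-cu)\ \ge\ 0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:select}}

Fix $i$ and drop it from the notation. Let $w_t$ be its score after arrival $t$, let $P_t=\Pr[w_t>0]$, and let $\tau_t$ be the product of $1-q_{t'}$ over all $t'\le t$ with $s_{t'}=1$. Define
\[
\Psi_t=\E\big[w_t\,\Lambda(1/w_t,\tau_t)\big]+\frac{c^2}{3}\tau_t^3,\qquad b_t=P_t-\frac{\Psi_t}{\tau_t},
\]
where the expression inside the expectation is $0$ if $w_t=0$. Then $b_0=1-f(1)-c^2/3=\alpha$, and $b_t=b_{t-1}$ whenever $s_t=0$. The next two lemmas show that $b_t$ bounds the price from above and bounds the rate of selection from below.

\begin{lemma}\label{lem:b1}
If $s_t=1$, then $(1-q_t)\,b_t\ge b_{t-1}-y_t$.
\end{lemma}
\begin{proof}
Write $w=w_{t-1}$, $q=q_t$, $\tau=\tau_{t-1}$ and $\tau'=\tau_t$. Condition on all scores before $t$, suppose $w>0$, and put $a=1/w$. By \eqref{eq:Z}, $h$ is as in Lemma~\ref{lem:step}. The resource survives with probability $1-h=wa'$, and then its score is $1/a'$. So the conditional expectation of $w_t\Lambda(1/w_t,\tau')$ is $w\Lambda(a',\tau')$.

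Multiply the inequality of Lemma~\ref{lem:step} by $w$ and take expectations; executions with $w=0$ contribute nothing. Using $\E[wZ]\le1$, we obtain
\[
q\tau P_t+\Psi_t\ \le\ \Psi_{t-1}.
\]
Since $P_t=P_{t-1}-y_t$,
\[
(1-q)b_t=P_t-\frac{q\tau P_t+\Psi_t}{\tau}\ \ge\ P_t-\frac{\Psi_{t-1}}{\tau}=b_{t-1}-y_t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:b2}
For every $t$, we have $y_t\ge q_t\,b_{t-1}$.
\end{lemma}
\begin{proof}
Use $w,q,\tau$ as above and assume $q>0$. Put $\xi=\min\{1,c\tau w\}$, $m=\E[\xi]$ and $G=c^2\tau^2$. Lemma~\ref{lem:f}(B) gives $\rho-f(\rho)\le\min\{\rho,c\}$. Taking $\rho=1/(w\tau)$ shows that $1-w\Lambda(1/w,\tau)/\tau\le\xi$ when $w>0$. Hence $b_{t-1}\le m-G/3$.

When $w>0$, equation \eqref{eq:Z} gives
\[
\frac{\xi^2}{h}=\xi^2+\frac{1-q}{q}\cdot\frac{\xi^2Z}{w}\ \le\ \xi+\frac{1-q}{q}\,G\,wZ .
\]
By Cauchy--Schwarz, $m^2\le\E[h]\cdot\E[\one\{w>0\}\xi^2/h]\le y_t\big(m+\frac{1-q}{q}G\big)$. Therefore
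\[
\frac{y_t}{q}\ \ge\ \frac{m^2}{qm+(1-q)G}\ \ge\ \min\Big\{m,\frac{m^2}{G}\Big\}\ \ge\ m-\frac G4\ \ge\ b_{t-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
We show by induction that $d_t\le b_t^+$. This holds at $t=0$ and is preserved when $s_t=0$. If $s_t=1$ and $d_t>0$, then $d_{t-1}>0$, so $d_{t-1}\le b_{t-1}$. Lemma~\ref{lem:b1} then gives
\[
d_t\ \le\ \frac{b_{t-1}-y_t}{1-q_t}\ \le\ b_t.
\]
By Lemma~\ref{lem:b2}, $y_t\ge q_tb_{t-1}^+\ge q_td_{t-1}$. This in turn gives $(d_{t-1}-y_t)^+/(1-q_t)\le d_{t-1}$.
\end{proof}

\section{No Algorithm Attains \texorpdfstring{$1-1/e$}{1-1/e}}\label{sec:upper}

We construct a distribution over unweighted instances with $n$ resources. An in-order offline policy matches almost all of them, while every online algorithm leaves noticeably more than $n/e$ unmatched.

\paragraph{Notation.} Set
\[
\beta=\frac16,\qquad \kappa=\ln\frac65<\frac15,\qquad \Delta=\frac1{e^6-1},\qquad \ell(z)=e^{-z}-1+z .
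\]
Thus $1-e^{-\kappa}=\beta$ and $\beta\ln(1+1/\Delta)=1$. Let $k$ be a large integer and $K=k^3$. For $1\le t\le k$ put
\[
x_t=1-\frac tk,\qquad p_t=\frac{x_t+\Delta}{\beta k^2},\qquad \gamma_t=\frac{\beta\Delta}{x_t+\Delta}\le\beta,
\]
and put $\gamma_t=0$ for $k<t\le2k$. For $\sigma\in(0,1]$ let
\[
m(\sigma)=1-\prod_{t\le k:\ \gamma_t\ge\sigma}(1-p_t).
\]
The size of the instance is governed by an integer $M$. The notation $o(\cdot)$ refers to $M\to\infty$ with $k$ fixed, and the constants in $O(\cdot)$ are absolute. An edge of probability $1$ is called \emph{sure}.

\subsection{The Instance}

There are $\lceil Me^{1-\kappa}\rceil$ hubs and $\lceil MKe^{1-1/k^2}\rceil$ satellites, all initially \emph{alive}. A \emph{retired} resource is no longer alive and receives no further edges. The arrivals come in four phases, and all random choices are made with fresh randomness.

\begin{description}[leftmargin=1em]
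\item[Phase 1.] Repeat the following until $M$ hubs are alive: an arrival has sure edges to all alive hubs, and then a uniformly random alive hub is retired. Do the same with the satellites until $MK$ of them are alive.

\item[Phase 2.] Partition the alive satellites uniformly at random into groups of size $K$, one for each alive hub. Each hub and its group form a \emph{gadget}, which receives $2k$ arrivals. Arrival $t$ of the gadget has sure edges to all members of the group that have not been \emph{set aside}. If $t\le k$, it also has an edge of probability $p_t$ to the hub. After the arrival, a uniformly random member $j_t$ among those not yet set aside is set aside.

\item[Phase 3.] For $l=1,\dots,M$, do the following. With probability $1-m(l/M)$, there is an arrival with sure edges to all alive hubs. Then a uniformly random alive hub is retired and is given the \emph{rank} $l/M$.

\item[Phase 4.] In a gadget whose hub has rank $\sigma$, each $j_t$ with $\sigma\le\gamma_t$ receives a private arrival with a sure edge. So does each member of the group that was never set aside.
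\end{description}

\begin{lemma}\label{lem:offline}
Some offline policy that probes in the order of arrival matches $n-o(M)$ resources in expectation.
\end{lemma}
\begin{proof}
In Phase 1, match each arrival to the resource retired right after it. In a gadget whose hub has rank $\sigma$, use arrival $t$ to match $j_t$ if $\sigma>\gamma_t$. Otherwise use it to probe the hub, if the hub is still available. Together with Phase 4, this matches every satellite.

The hub of rank $l/M$ enters Phase 3 unmatched with probability $1-m(l/M)$, independently over $l$. Match each arrival of Phase 3 to the alive unmatched hub of smallest rank, if there is one. Let $S_l$ be the number of hubs of rank at most $l/M$ that enter Phase 3 unmatched, minus the number of arrivals in its first $l$ steps. The number of hubs left unmatched is $\max_lS_l^+$. Since $S_l$ is a sum of independent centered terms in $[-1,1]$, Doob's inequality gives $\E[\max_lS_l^+]=O(\sqrt M)$.
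\end{proof}

\subsection{What an Online Algorithm Loses}

Fix a deterministic online algorithm that is optimal for this distribution. One additional available resource raises the optimal future reward by at most $1$, since an algorithm without it can simulate one that has it. So we may assume that the algorithm matches each arrival of Phase 1 whenever it can.

\begin{lemma}\label{lem:phase1}
Fix $z\in(0,1)$, and suppose that Phase 1 reduces a pool of $n'=\lceil M'e^{1-z}\rceil$ resources to $M'$. As $M'\to\infty$, the fraction of survivors that are available tends to $z$ in probability. The expected number of resources retired unmatched is $n'/e-M'\ell(z)+o(M')$.
\end{lemma}
\begin{proof}
Let $\phi_j$ be the available fraction of the alive resources when their number first equals $j$. If $\phi_j>0$, the next arrival lowers the fraction by $1/j$. The random retirement then preserves its expectation and changes it by $O(1/M')$. Hence $\phi_j+\sum_{j<l\le n'}1/l$, stopped if $\phi_j$ reaches $0$, is a martingale as $j$ decreases. It starts at $1$ and has total variance $O(1/M')$.

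By Doob's inequality, with probability $1-o(1)$ we have $\phi_j=1-\ln(n'/j)+o(1)$ uniformly up to the stopping time. This quantity is at least $z-o(1)$, so on that event the process is never stopped. The first claim follows. The expected number of resources retired unmatched is
\[
\int_{M'}^{n'}\Big(1-\ln\frac{n'}{j}\Big)dj+o(M')=M'(1-z)+o(M')=\frac{n'}{e}-M'\ell(z)+o(M').\qedhere
\]
\end{proof}

Now consider a uniformly random gadget. Let $X$ indicate that its hub is available at the start of Phase 2, so $\E[X]=\kappa+o(1)$. For $t\le k$, let $Y_t$ indicate that the algorithm uses arrival $t$ of the gadget to probe the hub. Put
\[
D=\sum_{t\le k}Y_t,\qquad \bar\gamma=\frac1k\sum_{t\le k}\gamma_t=\beta\Delta\ln(1+1/\Delta)+O(1/k)=\Delta+O(1/k).
\]
Only available resources are probed, so $D=0$ whenever $X=0$. Let $L_H$ be the probability that the hub is never matched, and let $L_S$ be the expected number of satellites in the group that are never matched.

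\begin{lemma}\label{lem:hub}
We have
\[
L_H\ \ge\ \ell(\kappa)+\frac1{k^2}\sum_{t\le k}\gamma_t\Big(x_t+\frac\Delta2\Big)-\frac1{k^2}\sum_{t\le k}(x_t+\Delta)\,\E[Y_t]-O(k^{-2})-o(1).
\]
\end{lemma}
\begin{proof}
At the start of Phase 3, the expected available fraction of the alive hubs is
\[
\phi=\kappa-\sum_{t\le k}p_t\E[Y_t]+o(1).
\]
An arrival in step $j$ lowers this fraction by at most $1/(M-j+1)$, and a random retirement preserves its expectation. So the hub retired in step $l$ is unmatched with probability at least
\[
\phi-\sum_{j\le l}\frac{1-m(j/M)}{M-j+1}.
\]
Sum this over $l\le\beta M$ and divide by $M$. Since $m$ is monotone and bounded, the Riemann sums converge, and
\[
L_H\ \ge\ \beta\phi-\int_0^\beta\frac{(1-m(\sigma))(\beta-\sigma)}{1-\sigma}\,d\sigma-o(1).
\]
We have $\int_0^\beta\frac{\beta-\sigma}{1-\sigma}\,d\sigma=\beta-(1-\beta)\kappa$ and $\kappa-\beta=\ell(\kappa)$. It follows that
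\[
L_H\ \ge\ \ell(\kappa)-\beta\sum_{t\le k}p_t\E[Y_t]+\int_0^\beta m(\sigma)(\beta-\sigma)\,d\sigma-o(1).
\]
Because $\sum_tp_t=O(1/k)$, we have $m(\sigma)\ge\sum_tp_t\one\{\sigma\le\gamma_t\}-O(k^{-2})$. The claim now follows from $\beta p_t=(x_t+\Delta)/k^2$ and
\[
p_t\int_0^{\gamma_t}(\beta-\sigma)\,d\sigma=\frac{x_t+\Delta}{k^2}\Big(\gamma_t-\frac{\gamma_t^2}{2\beta}\Big)=\frac{\gamma_t(x_t+\Delta/2)}{k^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sat}
We have
\[
L_S\ \ge\ \frac1{2k}-\frac1{k^2}\sum_{t\le k}\gamma_tx_t+\frac1{k^2}\sum_{t\le k}x_t\,\E[Y_t]+\frac1k\,\E\Big[\frac12\Big(\frac Dk\Big)^2-\bar\gamma\,\frac Dk\Big]-O(k^{-3/2})-o(1).
\]
\end{lemma}
\begin{proof}
Let $N_0$ be the number of available members of the group at the start of Phase 2. Given Phase 1, it is hypergeometric, so its variance is at most its mean. By Lemma~\ref{lem:phase1} with $z=1/k^2$, we get $\E|N_0-k|\le\sqrt k+o(1)$. Let $S$ count those of the $N_0$ members that are set aside at some point. Then $\E[S]=2k\,\E[N_0]/K=O(1/k)+o(1)$.

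Let $N_t$ be the number of members that are available and not yet set aside, just after the algorithm acts on arrival $t$. Let $D_t=\sum_{t'\le\min\{t,k\}}Y_{t'}$. At most $t-D_t$ members have been matched in the gadget by then, so
\[
N_t\ \ge\ (k-t+D_t)^+-|N_0-k|-S .
\]
The member $j_t$ is available when it is set aside with probability $\E[N_t]/(K-t+1)\ge\E[N_t]/k^3$. The rank of the hub is independent of Phases 1 and 2, and it exceeds $\gamma_t$ with probability at least $1-\gamma_t$. In that case $j_t$ receives no further edge. Therefore
\begin{equation}\label{eq:LS}
L_S\ \ge\ \frac1{k^3}\,\E\Big[\sum_{t\le2k}(1-\gamma_t)(k-t+D_t)^+\Big]-O(k^{-3/2})-o(1).
\end{equation}

For $t\le k$, the summand is at least $(1-\gamma_t)kx_t+D_t-\gamma_tD$. Moreover,
\[
\sum_{t\le k}kx_t=\binom k2,\qquad \sum_{t\le k}D_t=\sum_{t\le k}(k-t+1)Y_t\ \ge\ k\sum_{t\le k}x_tY_t .
\]
The summands with $t>k$ add up to $\binom D2$, because $D\le k$. So the sum in \eqref{eq:LS} is at least
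\[
\frac{k^2}2-k\sum_{t\le k}\gamma_tx_t+k\sum_{t\le k}x_tY_t+\frac{D^2}2-k\bar\gamma D-k .
\]
Substituting this into \eqref{eq:LS} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Add the bounds of Lemmas~\ref{lem:hub} and~\ref{lem:sat}. The terms containing $x_t$ cancel, leaving
\[
L_H+L_S\ \ge\ \ell(\kappa)+\frac1{2k}+\frac1k\bigg(\frac{\Delta\bar\gamma}2+\E\Big[\frac12\Big(\frac Dk\Big)^2-(\Delta+\bar\gamma)\frac Dk\Big]\bigg)-O(k^{-3/2})-o(1).
\]
The expression inside the expectation is $0$ when $X=0$, and it is always at least $-(\Delta+\bar\gamma)^2/2$. Since $\E[X]=\kappa+o(1)$ and $\bar\gamma=\Delta+O(1/k)$, the term in large parentheses is at least
\[
\frac{\Delta^2}2-2\kappa\Delta^2-O(1/k)-o(1)\ \ge\ \frac{\Delta^2}{10}-O(1/k)-o(1).
\]
Fix $k$ large enough that
\[
L_H+L_S\ \ge\ \ell(\kappa)+\frac1{2k}+\frac{\Delta^2}{20k}-o(1).
\]

By Lemma~\ref{lem:phase1}, the expected number of resources retired unmatched in Phase 1 is
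\[
\frac ne-M\ell(\kappa)-MK\,\ell(k^{-2})+o(M).
\]
Here $K\ell(k^{-2})\le1/(2k)$, because $\ell(z)\le z^2/2$. The $M$ gadgets contribute a further $M(L_H+L_S)$ unmatched resources. The expected reward of the algorithm is therefore at most
\[
\Big(1-\frac1e\Big)n-\frac{M\Delta^2}{20k}+o(M).
\]
This bound holds for an optimal algorithm, and hence for every randomized online algorithm. The in-order policy of Lemma~\ref{lem:offline} earns $n-o(M)$, and $n\le3Mk^3$. For large $M$, the ratio of the two expectations is below $1-1/e-\varepsilon_0$, where $\varepsilon_0=\Delta^2/(100k^4)$. So every online algorithm has a ratio below this value on some instance in the support.
\end{proof}

\section{Conclusion and Open Problems}

With or without weights, the optimal competitive ratio for OMSR is at least $0.614$ and strictly less than $1-1/e$. Three questions seem natural.

\paragraph{The Optimal Ratio.} Our analysis uses the other resources only through $\E[wZ]\le1$. When shares are small, $Z$ should also be concentrated, and a proof that exploits this might come much closer to $1-1/e$. We also do not know whether weights change the optimal ratio.

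\paragraph{Vanishing Probabilities.} The instance of Section~\ref{sec:upper} mixes sure edges with edges of small probability. It leaves open whether $1-1/e$ is attainable when all probabilities vanish.

\paragraph{Several Probes per Arrival.} Lemma~\ref{lem:pairs} uses that at most one resource is selected at each arrival. A selection rule with the same property for patience or for assortments would be a step toward the extensions proposed in \cite{Udw26}.

\appendix

\section{The Constant and the Potential Function}\label{app:f}

We have $\artanh0.724=0.91600\ldots$ and $\artanh0.725=0.91810\ldots$. So $(1+v)A(v)$ equals $1.9995\ldots$ at $v=0.724$ and $2.0019\ldots$ at $v=0.725$. The derivative $A'(v)=2(1-v\artanh v)$ is positive on $[0,0.725]$. Hence $v_*$ exists and is unique in this range, and $\alpha>0.862-0.862^2/3>0.6143$.

\begin{proof}[Proof of Lemma~\ref{lem:f}]
Since $cA(0)=0$ and $cA(v_*)=1$, the map $v\mapsto cA(v)$ is an increasing bijection from $[0,v_*]$ to $[0,1]$. So $v(\rho)$ is well defined and is continuous on $[0,1]$.

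(A) For $\rho\le1$, regard both sides as functions of $v$, with $\rho=cA(v)$. Both vanish at $v=0$. Their derivatives are $2cv^2A'$ and $c(1+v^2)A'+2cvA-2c$. These agree because $(1-v^2)A'+2vA=2$. At $\rho=1$ the identity gives
\[
2f(1)=1+v_*^2-(1+v_*)v_*=2(1-c).
\]
Hence $f(\rho)=\rho-c$ for $\rho\ge1$, which is the claimed identity with $v=1$.

(B) This follows from $0\le v\le1$, $f(0)=0$ and $f(1)=1-c$.

(C) For $v>0$, the claim is that $A(v)/v\ge4/(2+v^2)$. The power series of $\artanh$ gives
\[
\frac{A(v)}{v}=2-\sum_{j\ge1}\frac{2v^{2j}}{4j^2-1}.
\]
As functions of $v^2$, the left side of the claim is concave and the right side is convex. They agree at $0$, so it suffices to check the claim at $v_*$. There $A(v_*)=2/(1+v_*)$, and the claim becomes $v_*^2+2v_*\le2$. This holds because $v_*<0.725<\sqrt3-1$.
\end{proof}

\section{A Polynomial-Time Implementation}\label{app:poly}

Let $\delta=10^{-4}$, $\delta_t=\delta/(5nt^2)$ and $R_t=\max_ir_ip_{it}\le\E[\opt]$. We replace the expectation $y_i(q)$ by an estimate, and the fixed point \eqref{eq:equil} by a no-regret procedure. The coins used for these two purposes are independent of the outcomes and of the coins of the selection rule. Conditioning on them and on the outcomes fixes the shares, so Proposition~\ref{prop:select} remains available.

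\paragraph{Estimates.} To evaluate a candidate $q$ at arrival $t$, replay the selection rule on the past shares and outcomes several times with fresh coins. Let $\hat y_i(q)$ be the average of $h_i(q,w)$ over the replays, plus $\delta_t/2$. Call the estimate \emph{good} if $y_i(q)\le\hat y_i(q)\le y_i(q)+\delta_t$. Define
\[
\hat d_i(q)=\frac{(d_i-\hat y_i(q))^+}{1-q_i},\qquad \hat F_i(q)=r_ip_{it}\,\hat d_i(q).
\]
While all estimates are good, Proposition~\ref{prop:select} gives $\hat d_i(q)\le d_i\le1$, so $\hat F(q)\in[0,R_t]^U$.

\paragraph{Shares.} Run $L$ steps of online projected gradient ascent on $Q$. At the iterate $q^l$, use the linear gain $\hat F^l=\hat F(q^l)$. On a convex set of diameter $D$, with gain vectors of norm at most $G$, this method has regret $O(DG\sqrt L)$ against every sequence of gains \cite{Zin03}. So some $L=O(n/\delta_t^2)$ ensures that
\[
\lambda_t:=\frac1L\sum_l\langle q^l,\hat F^l\rangle\ \ge\ (1-\eta)\max_i\frac1L\sum_l\hat F_i^l-\delta_tR_t .
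\]
Choose $l$ uniformly at random, and use $q_t=q^l$ and $\bar d_{it}=\hat d_i(q^l)$ in Steps 2 and 3 of \PB. By Hoeffding's inequality, $\mathrm{poly}(n,t)$ replays per candidate make all estimates at arrival $t$ good with probability at least $1-\delta_t$.

\paragraph{Analysis.} Consider first an ideal version that replaces every bad estimate by the exact value. Its prices satisfy the hypothesis of Proposition~\ref{prop:select}, so they never increase. The index $l$ is independent of the outcomes, and hence of $\opt$. Averaging over $l$, the proof in Section~\ref{sec:dual} goes through with two changes. Inequality \eqref{eq:split} loses an additive $\delta_t$, and the lower bound on $\lambda_t$ loses $\delta_tR_t$. The total loss is at most $(n+1)\sum_t\delta_t\,\E[\opt]$.

Given any outcomes, the actual and ideal versions differ with probability at most $\sum_t\delta_t$. Their rewards are at most $\sum_ir_i\max_ts_{it}$. This has expectation at most $n\,\E[\opt]$, since the benchmark could devote every arrival to one resource. Finally, $(2n+1)\sum_t\delta_t\le\delta$, so the sampled algorithm has competitive ratio at least $(1-\eta)\alpha-\delta>0.614$. This completes the proof of Theorem~\ref{thm:alg}.

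\begin{thebibliography}{AGKM11}\small

\bibitem[AGKM11]{AGKM11} G.~Aggarwal, G.~Goel, C.~Karande, and A.~Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. In \emph{SODA}, 2011.

\bibitem[AS25]{AS25} S.~Albers and S.~Schubert. Online $b$-matching with stochastic rewards. arXiv:2411.16947.

\bibitem[BC21]{BC21} G.~Blanc and M.~Charikar. Multiway online correlated selection. In \emph{FOCS}, 2021.

\bibitem[BSVW24]{BSVW24} J.~Blikstad, O.~Svensson, R.~Vintan, and D.~Wajc. Online edge coloring is (nearly) as easy as offline. In \emph{STOC}, 2024. arXiv:2402.18339.

\bibitem[CW18]{CW18} I.~R. Cohen and D.~Wajc. Randomized online matching in regular graphs. In \emph{SODA}, 2018.

\bibitem[FH26]{FH26} A.~Farhadi and M.~Hajiaghayi. A 0.6-competitive algorithm for edge-weighted online bipartite matching with free disposal. arXiv:2611.06896, 2026.

\bibitem[FHTZ22]{FHTZ22} M.~Fahrbach, Z.~Huang, R.~Tao, and M.~Zadimoghaddam. Edge-weighted online bipartite matching. \emph{Journal of the ACM}, 2022.

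\bibitem[GHH+21]{GHH21} R.~Gao, Z.~He, Z.~Huang, Z.~Nie, B.~Yuan, and Y.~Zhong. Improved online correlated selection. In \emph{FOCS}, 2021.

\bibitem[GIU20]{GIU} V.~Goyal, G.~Iyengar, and R.~Udwani. Asymptotically optimal competitive ratio for online allocation of reusable resources. arXiv:2002.02430, 2020.

\bibitem[GU23]{GU23} V.~Goyal and R.~Udwani. Online matching with stochastic rewards: Optimal competitive ratio via path-based formulation. \emph{Operations Research}, 2023.

\bibitem[HJS+23]{HJS23} Z.~Huang, H.~Jiang, A.~Shen, J.~Song, Z.~Wu, and Q.~Zhang. Online matching with stochastic rewards: Advanced analyses using configuration linear programs. arXiv:2309.10289, 2023.

\bibitem[HPYZ26]{HPYZ26} Z.~Huang, K.~Patton, P.~Yang, and J.~Zhao. Online correlated exponential clocks. arXiv:2611.11133, 2026.

\bibitem[HZ20]{HZ20} Z.~Huang and Q.~Zhang. Online primal dual meets online matching with stochastic rewards: Configuration LP to the rescue. In \emph{STOC}, 2020.

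\bibitem[KVV90]{KVV90} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[LTX+23]{LTX23} J.~Liang, Z.~G. Tang, Y.~E. Xu, Y.~Zhang, and R.~Zhou. On the perturbation function of Ranking and Balance for weighted online bipartite matching. In \emph{ESA}, 2023.

\bibitem[MP12]{MP12} A.~Mehta and D.~Panigrahi. Online matching with stochastic rewards. In \emph{FOCS}, 2012.

\bibitem[MWZ15]{MWZ15} A.~Mehta, B.~Waggoner, and M.~Zadimoghaddam. Online stochastic matching with unequal probabilities. In \emph{SODA}, 2015.

\bibitem[PZ26]{PZ26} D.~Panigrahi and I.~Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.

\bibitem[Udw24]{Udw24} R.~Udwani. When stochastic rewards reduce to deterministic rewards in online bipartite matching. In \emph{SOSA}, 2024. arXiv:2308.09767.

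\bibitem[Udw26]{Udw26} R.~Udwani. Online matching with arbitrary stochastic rewards. arXiv:2611.03598, 2026.

\bibitem[Zin03]{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.

\end{thebibliography}
\end{document}
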